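# The binary Euclidean algorithm without spectral theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris proved that Brent's model correctly predicts the mean cost of the binary Euclidean algorithm, and established the formulae for the leading constant conjectured by Brent, Knuth and Vallée. We give a short, self-contained proof of his theorem that uses no spectral theory and no Tauberian theorem. A counting inequality transfers Birkhoff's ergodic theorem from the model to integer inputs, and a telescoping sum gives Vallée's formula. The proof also replaces Morris's growth condition on the cost by a necessary and sufficient condition.

## 1. Introduction

### 1.1 The theorem

A *step* of the binary Euclidean algorithm acts on odd positive integers $u<v$ as follows. Write $v-u=2^kb$ with $b$ odd.

- If $b<u$, the new pair is $(b,u)$. The step has *type* $(1,k)$ and is called an exchange.
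- If $b\ge u$, the new pair is $(u,b)$. The step has type $(2,k)$.

The algorithm stops when the two entries are equal.

A *cost* is a function $c$ from the set of types $\{1,2\}\times\mathbb N$ to $[0,\infty)$, where $\mathbb N=\{1,2,\dots\}$. For positive integers $u,v$, let $C(u,v)$ be the total cost of the steps performed on their odd parts, taken in increasing order. The costs $c(i,k)=1$, $c(i,k)=k$ and $c(i,k)=\mathbf 1_{i=1}$ give the numbers $S(u,v)$ of subtractions, $T(u,v)$ of halvings and $E(u,v)$ of exchanges.

For real $n\ge1$, let $\Xi^{(4)}_n$ be the set of integer pairs $1\le u<v\le n$. Let $\Xi_n^{(1)}$, $\Xi_n^{(2)}$, $\Xi_n^{(3)}$ be the subsets in which $u,v$ are respectively odd and coprime, odd, and coprime. Brent's operator is

$$
\mathcal Lf(x)=\sum_{k\ge1}\left[\frac1{(1+2^kx)^2}f\Big(\frac1{1+2^kx}\Big)+\frac1{(x+2^k)^2}f\Big(\frac x{x+2^k}\Big)\right].
$$

**Theorem.**

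**(a)** *There is a unique $\xi\in L^1(0,1)$ with $\int_0^1\xi=1$ and $\mathcal L\xi=\xi$ almost everywhere. It has a version that is strictly positive on $(0,1]$ and extends holomorphically to $\Re z>0$.*

**(b)** *Put $p_k=\int_{1/(1+2^k)}^1\xi$ and $r_k(x)=\max\{x,\,2^{-k}(1-x)\}$, and define*

$$
\bar c=\sum_{k\ge1}2^{-k}\big(c(1,k)\,p_k+c(2,k)(1-p_k)\big),\qquad 
\beta=\sum_{k\ge1}2^{-k}\int_0^1\xi(x)\log\frac1{r_k(x)}\,dx .
$$

*If $\bar c<\infty$ and $\mu=\bar c/\beta$, then for $i=1,2,3,4$,*

$$
\lim_{n\to\infty}\frac1{\#\Xi_n^{(i)}}\sum_{(u,v)\in\Xi^{(i)}_n}\left|\frac{C(u,v)}{\log n}-\mu\right|=0 .
$$

*In particular, the mean of $C$ over $\Xi_n^{(i)}$ is $(\mu+o(1))\log n$.*

**(c)** *We have*

$$
\begin{aligned}
\beta&=\sum_{k\ge1}2^{-k}\int_0^1\log\Big(\frac{2^k(1+x)}{1+(2^k-1)x}\Big)\xi(x)\,dx\\
&=\log2-\frac12\int_0^1\log(1-x)\,\xi(x)\,dx\\
&=\frac{\pi^2\xi(1)}4 .
\end{aligned}
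$$

**(d)** *For $S$, $T$ and $E$, the constant $\mu$ equals $1/\beta$, $2/\beta$ and $\eta/\beta$ respectively, where*

$$
\eta=\sum_{k\ge1}2^{-k}p_k=\int_{1/2}^1\xi+\frac23\int_{1/3}^1\xi .
$$

### 1.2 Previous work

Brent [2] introduced $\mathcal L$ and the random model of Section 4, and conjectured the existence of $\xi$. He predicted the mean of $S$ using the first expression in (c). The second expression appears in [3] and [4, §4.5.2].

Vallée [7] proved that the means of $S,T,E$ over odd pairs are asymptotic to multiples of $\log n$, using an induced compact operator and a Tauberian theorem. She conjectured the third expression in (c), and proved it assuming a spectral gap for $\mathcal L$. Maze [5] obtained the limiting distribution of Brent's model and its invariant density in $L^1$, but not the continuity of that density or the connection with integer inputs.

Morris's main theorem [6, Theorem 2] consists of (a), (c), (d) and the asymptotic for the mean in (b), for costs satisfying $c(i,k)=O(k)$. I know of no other proof of it.

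Morris studies a two-parameter holomorphic family of operators on a Hardy space, together with an auxiliary space of functions with logarithmic singularities. He bounds essential spectral radii, applies Nussbaum's extension of the Kreĭn–Rutman theorem, and excludes unwanted eigenvalues along a vertical line of parameters. He then applies analytic perturbation theory and Delange's Tauberian theorem.

### 1.3 What is new

The proof below uses none of that machinery. The spectral description [6, Theorem 3], which is Morris's main tool, is neither used nor reproved. Three short arguments replace it.

1. The elementary bound $\mathcal L^m1\le3x^{-1/2}$ and Montel's theorem give (a) (Section 3).
2. The complete run of the algorithm on $(u,v)$ has probability at least $\xi(1)/v^2$ in Brent's model. This bounds sums over integer pairs by expectations in the model (Lemma 3). The bound loses a constant factor, which is harmless when it is applied to the *deviation* from the predicted cost.
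3. Summing the equation $\mathcal L\xi=\xi$ over odd lattice points gives $\beta=\pi^2\xi(1)/4$ (Section 6.2).

The statement is also stronger, since $c(i,k)=O(k)$ is relaxed to $\bar c<\infty$. This condition is sharp. If $\bar c=\infty$, applying (b) to $\min(c,N)$ and letting $N\to\infty$ shows that the mean of $C/\log n$ tends to infinity.

Several ingredients have precedents. Coding runs by linear fractional maps follows [6, 7]. Maze [5] used monotonicity, an a priori bound and compactness to construct the limiting distribution. Deducing statistics of rationals from the ergodic theorem goes back at least to Adler, Keane and Smorodinsky [1] for ordinary continued fractions; see also [8]. Lemma 3 is a relative of Kraft's inequality. The stationarity computations in Sections 6.1 and 6.3 are essentially those of [6, §§8, 10].

Apart from basic integration theory, we use three textbook results.

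- **Montel.** A locally bounded sequence of holomorphic functions has a locally uniformly convergent subsequence.
- **Birkhoff.** For an ergodic probability-preserving map, the time averages of an integrable function converge to its mean, almost surely and in $L^1$.
- **Lévy.** If an event $A$ belongs to the $\sigma$-algebra generated by an increasing sequence of $\sigma$-algebras $\mathcal F_m$, then $\mathbb P(A\mid\mathcal F_m)\to\mathbf 1_A$ in $L^1$.

## 2. Words

For each type $d$, define $q_d$ and $h_d$ by

$$
q_{1,k}(x)=1+2^kx,\quad h_{1,k}(x)=\frac1{1+2^kx},\qquad q_{2,k}(x)=x+2^k,\quad h_{2,k}(x)=\frac x{x+2^k}.
$$

If a step of type $d$ takes $(u,v)$ to $(u',v')$, then

$$
u/v=h_d(u'/v'),\qquad v=v'\,q_d(u'/v'). \tag{1}
$$

A *word* $w$ is a finite sequence of types. Write $|w|$ for its length, $c(w)$ for its total cost and $K(w)$ for the sum of its exponents $k$. Starting from $h_\emptyset(x)=x$ and $q_\emptyset=1$, define

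$$
h_{wd}=h_w\circ h_d,\qquad q_{wd}=(q_w\circ h_d)\,q_d .
$$

Each $q_w$ has the form $ax+b$ with $a\ge0$ and $b\ge1$, because appending a letter changes $(a,b)$ to $(2^kb,a+b)$ or $(a+b,2^kb)$. Hence

$$
x\,q_w(1)\le q_w(x)\le q_w(1)\qquad(0<x\le1). \tag{2}
$$

Induction on the length also gives

$$
|h_w'|=2^{K(w)}q_w^{-2},\qquad \mathcal L^mf=\sum_{|w|=m}q_w^{-2}\,f\circ h_w . \tag{3}
$$

For each $k$, the maps $h_{2,k}$ and $h_{1,k}$ send $(0,1)$ bijectively onto $(0,\frac1{1+2^k})$ and $(\frac1{1+2^k},1)$. A change of variables therefore gives $\int_0^1\mathcal Lf=\sum_k2^{-k}\int_0^1f=\int_0^1f$. Since $|\mathcal Lf|\le\mathcal L|f|$, we also have $\|\mathcal Lf\|_1\le\|f\|_1$.

For odd coprime $u<v$, the algorithm ends at $(1,1)$. The sequence $w$ of types of its steps is the *run* of $(u,v)$. By (1),

$$
u/v=h_w(1),\qquad v=q_w(1),\qquad C(u,v)=c(w). \tag{4}
$$

Thus distinct odd coprime pairs have distinct runs. Each step at least halves the product of the entries, so $|w|\le2\log_2v$.

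## 3. The density: proof of (a)

**Step 1: a uniform bound.** The function $g_m=\mathcal L^m1=\sum_{|w|=m}q_w^{-2}$ is non-increasing and has integral $1$ on $(0,1]$. Hence $g_m(x)\le1/x$ there. We claim that

$$
g_m(x)\le3x^{-1/2}\qquad(0<x\le1). \tag{5}
$$

This is clear for $m=0$. For the induction step, use $g_m(x)\le1/x$ in the first term of $\mathcal L$ and (5) in the second:

$$
g_{m+1}(x)\le\sum_{k\ge1}\left[\frac1{1+2^kx}+\frac{3x^{-1/2}}{(x+2^k)^{3/2}}\right]
\le x^{-1/2}\sum_{k\ge1}\left[\frac{2^{-k/2}}2+3\cdot2^{-3k/2}\right].
$$

The last sum is less than $1.21+1.65<3$, which proves (5).

**Step 2: holomorphic fixed points.** Let $\varphi$ be a polynomial, and put $\|\varphi\|=\max_{|z|\le1}|\varphi(z)|$. Each $h_d(z)$ equals $1/(1+\zeta)$ with $\zeta=2^kz$ or $\zeta=2^k/z$. So $h_d$ maps the half-plane $\Re z>0$ into its intersection with the unit disc.

If $\Re z\ge\delta$ with $0<\delta\le1$, then $|q_w(z)|\ge q_w(\delta)$. For $m\ge1$, the series (3) for $\mathcal L^m\varphi$ therefore converges uniformly on $\Re z\ge\delta$, and there

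$$
|\mathcal L^m\varphi(z)|\le\|\varphi\|\,g_m(\delta)\le3\|\varphi\|\,\delta^{-1/2}.
$$

Put $A_N=\frac1N\sum_{m=1}^N\mathcal L^m$. By Montel's theorem, a subsequence of $A_N\varphi$ converges locally uniformly on $\Re z>0$ to a holomorphic function $\varphi^*$. On $(0,1]$ it is dominated by $3\|\varphi\|x^{-1/2}$, so it also converges in $L^1$. Since $\|\mathcal LA_N\varphi-A_N\varphi\|_1\le2\|\varphi\|/N$, we obtain

$$
\mathcal L\varphi^*=\varphi^*\ \text{ a.e.},\qquad\int_0^1\varphi^*=\int_0^1\varphi .
$$

Let $\xi$ be such a limit for $\varphi=1$. On $(0,1]$ it is non-increasing, has integral $1$, and satisfies $0\le\xi(x)\le3x^{-1/2}$.

**Step 3: these fixed points are proportional.** Let $V$ be the vector space of continuous functions $f$ on $(0,1]$ with $f(x)=O(x^{-1/2})$ and $\mathcal Lf=f$ a.e. It contains every $\varphi^*$. For $f\in V$, the $k$th term of $\mathcal Lf(x)$ is $O((2^kx)^{-3/2})$. So $\mathcal Lf$ is continuous, and $\mathcal Lf=f$ everywhere on $(0,1]$.

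If $f\in V$, then $|f|\le\mathcal L|f|$ and both sides have the same integral, so $|f|\in V$. Hence for every $m$,

$$
|f(1)|=\sum_{|w|=m}q_w(1)^{-2}\,|f(h_w(1))| .
$$

Suppose $f(1)=0$. By (4), $f$ vanishes at every fraction in $(0,1)$ with odd numerator and denominator. These fractions are dense, so $f=0$.

It follows that $\xi(1)>0$ and that $V$ is one-dimensional. Thus $\varphi^*=(\int_0^1\varphi)\,\xi$ for every polynomial $\varphi$, and

$$
0<\xi(1)\le\xi(x)\le3x^{-1/2}\qquad(0<x\le1). \tag{6}
$$

**Step 4: uniqueness in $L^1$.** Let $f\in L^1$ satisfy $\mathcal Lf=f$. For every polynomial $\varphi$,

$$
\|f-A_N\varphi\|_1=\|A_N(f-\varphi)\|_1\le\|f-\varphi\|_1 .
$$

Passing to the subsequence from Step 2 gives $\|f-(\int_0^1\varphi)\xi\|_1\le\|f-\varphi\|_1$. Polynomials are dense in $L^1$, so $f=(\int_0^1f)\,\xi$. ∎

## 4. Brent's model

Let $x_0,k_1,k_2,\dots$ be independent, where $x_0$ has density $\xi$ on the irrationals in $(0,1)$ and $\mathbb P(k_j=k)=2^{-k}$. We work on the product space with these coordinates.

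Given $x_{j-1}$, perform a step on the real pair $(x_{j-1},1)$ using the exponent $k_j$. Let $d_j$ be its type. The new entries are $x_{j-1}$ and $2^{-k_j}(1-x_{j-1})$. Let $x_j$ be the smaller divided by the larger. As in (1),

$$
x_{j-1}=h_{d_j}(x_j),\qquad q_{d_j}(x_j)=1/r_{k_j}(x_{j-1}). \tag{7}
$$

Put $W_m=d_1\cdots d_m$. Let $w$ be a word of length $m$ and $B\subset(0,1)$ a Borel set. The event $\{W_m=w,\ x_m\in B\}$ occurs exactly when $k_1,\dots,k_m$ are the exponents of $w$ and $x_0\in h_w(B)$. The first condition has probability $2^{-K(w)}$. So by (3), for bounded measurable $\psi$,

$$
\mathbb E\big[\psi(x_0)\mathbf 1_{\{W_m=w,\ x_m\in B\}}\big]=\int_Bq_w^{-2}\,(\psi\xi)\circ h_w\,dx . \tag{8}
$$

**Lemma 1.** *The shift $\sigma(x_0,k_1,k_2,\dots)=(x_1,k_2,k_3,\dots)$ preserves $\mathbb P$ and is ergodic.*

*Proof.* Summing (8) over words of length one gives

$$
\mathbb E[\psi(x_0)\mathbf 1_B(x_1)]=\int_B\mathcal L(\psi\xi). \tag{9}
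$$

Taking $\psi=1$ shows that $x_1$ has density $\xi$. It is independent of $(k_2,k_3,\dots)$, so $\sigma$ preserves $\mathbb P$.

Now let $A=\sigma^{-1}A$, and put $\psi(x_0)=\mathbb P(A\mid x_0)$. By invariance and independence, $\mathbb P(A\mid x_0,k_1,\dots,k_m)=\psi(x_m)$. Lévy's theorem gives $\mathbb E|\psi(x_m)-\mathbf 1_A|\to0$. By stationarity this expectation does not depend on $m$, so $\psi(x_0)=\mathbf 1_A=\psi(x_1)$ a.s.

The left side of (9) therefore equals $\int_B\psi\xi$, so $\mathcal L(\psi\xi)=\psi\xi$. By Step 4, $\psi$ is constant a.e., and hence $\mathbb P(A)\in\{0,1\}$. ∎

Put $\ell_j=\log q_{d_j}(x_j)$. By (7), $0<\ell_j\le|\log x_{j-1}|$, and this upper bound is integrable by (6). The definitions and (7) give

$$
\mathbb E\,\ell_1=\beta\in(0,\infty),\qquad \mathbb E\,c(d_1)=\bar c,\qquad \log q_{W_m}(x_m)=\ell_1+\dots+\ell_m . \tag{10}
$$

Assume from now on that $\bar c<\infty$. Define the *deviation* of a word by

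$$
D(w)=|c(w)-\mu\log q_w(1)|,\qquad\mu=\bar c/\beta .
$$

**Lemma 2.** *As $M\to\infty$, we have $\mathbb E\max_{1\le m\le M}D(W_m)=o(M)$.*

*Proof.* By (2) and (10),

$$
D(W_m)\le\Big|\sum_{j=1}^m\big(c(d_j)-\mu\ell_j\big)\Big|+\mu|\log x_m| .
$$

The summands have mean zero, so the first term is $o(m)$ a.s. by Birkhoff's theorem. The second is $o(m)$ a.s. because the averages of $|\log x_j|$ converge. Thus $Z_M=M^{-1}\max_{m\le M}D(W_m)\to0$ a.s. Moreover,

$$
Z_M\le Y_M:=\frac1M\sum_{j=1}^M\big(c(d_j)+\mu\ell_j+\mu|\log x_j|\big),
$$

and $Y_M$ converges in $L^1$ to a constant $y$. Hence $\mathbb EZ_M\le\mathbb E\min(Z_M,y)+\mathbb E|Y_M-y|\to0$. ∎

## 5. From the model to the integers: proof of (b)

Let $R_n$ be the set of runs of the pairs in $\Xi_n^{(1)}$.

**Lemma 3.** *For every function $F\ge0$ on words and every real $n\ge2$,*

$$
\sum_{w\in R_n}F(w)\le\frac{2n^2}{\xi(1)}\;\mathbb E\max_{1\le m\le2\log_2n}F(W_m).
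$$

*Proof.* Put $P(w)=\mathbb P(W_{|w|}=w)$. For $w\in R_n$, formulae (8), (6), (2) and (4) give

$$
P(w)=\int_0^1q_w^{-2}\,\xi\circ h_w\,dx\ \ge\ \frac{\xi(1)}{q_w(1)^2}\ \ge\ \frac{\xi(1)}{n^2}.
$$

Also $P(wd)\le P(w)/2$ for all $w$ and $d$, since the next exponent is independent of the past and takes each value with probability at most $1/2$.

So along any sample path, each of the numbers $1/P(W_m)$ with $W_m\in R_n$ is at least twice the preceding one, and none exceeds $n^2/\xi(1)$. Their sum is therefore at most $2n^2/\xi(1)$. The lemma now follows from the identity

$$
\sum_{w\in R_n}F(w)=\mathbb E\sum_{m:\,W_m\in R_n}\frac{F(W_m)}{P(W_m)},
$$

because words in $R_n$ have length between $1$ and $2\log_2n$. ∎

For real $n\ge1$, put

$$
\Delta_i(n)=\sum_{(u,v)\in\Xi^{(i)}_n}|C(u,v)-\mu\log n| .
$$

We show that $\Delta_i(n)=o(n^2\log n)$ for each $i$.

**Odd coprime pairs.** By (4), Lemma 3 with $F=D$, and Lemma 2,

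$$
\sum_{(u,v)\in\Xi_n^{(1)}}|C(u,v)-\mu\log v|=o(n^2\log n).
$$

Since $\sum_{v\le n}v\log(n/v)\le n^2$, we may replace $\log v$ by $\log n$. This settles $i=1$.

**Coprime pairs.** A pair in $\Xi_n^{(3)}\setminus\Xi_n^{(1)}$ has an odd entry $a$ and an even entry $b$. Send it to $(a,a+b)\in\Xi^{(1)}_{2n}$. This map is injective.

The first step on $(a,a+b)$ produces the odd parts of $a$ and $b$. So $C(a,a+b)-C(a,b)$ is the cost of that step. By Lemma 3, with $F$ the cost of the first letter, these differences sum to at most $8n^2\bar c/\xi(1)$. Hence

$$
\Delta_3(n)\le\Delta_1(n)+\Delta_1(2n)+O(n^2)=o(n^2\log n).
$$

**All pairs.** Given $\varepsilon>0$, choose $K_\varepsilon$ such that $\Delta_3(t)\le\varepsilon t^2\log t+K_\varepsilon t^2$ for all $t\ge1$. Since $C(gu,gv)=C(u,v)$, sorting pairs by their greatest common divisor $g$ gives

$$
\Delta_2(n)\le\Delta_4(n)\le\sum_{g\le n}\Big(\Delta_3(n/g)+\mu\,\frac{n^2}{g^2}\log g\Big)\le2\varepsilon n^2\log n+O_\varepsilon(n^2).
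$$

This settles $i=2$ and $i=4$.

It remains to bound the sizes of the four sets from below. Each contains $\Xi_n^{(1)}$. For integer $n$, there are at least $n^2/4$ ordered pairs of odd integers in $[1,n]$. Removing those with a common factor gives

$$
2\,\#\Xi_n^{(1)}+1\ge\frac{n^2}4-\sum_{g\ge3\text{ odd}}\frac{n^2}{g^2}=\frac{10-\pi^2}8\,n^2 .
$$

As $\pi^2<10$, this proves (b). ∎

## 6. The constants: proofs of (c) and (d)

### 6.1 The formulae of Brent and Knuth

Write $k=k_1$ and $r=r_k(x_0)$, so that $\mathbb E\log r=-\beta$. The numbers $x_0$ and $2^{-k}(1-x_0)$ are $r$ and $rx_1$ in some order. Taking their sum and product gives

$$
r(1+x_1)=\frac{1+(2^k-1)x_0}{2^k},\qquad r^2x_1=\frac{x_0(1-x_0)}{2^k}.
$$

Take logarithms and expectations. All terms are integrable by (6), the variables $x_0$ and $x_1$ have the same law, and $\mathbb Ek=2$. Therefore

$$
\beta=\mathbb E\log\frac{2^k(1+x_0)}{1+(2^k-1)x_0},\qquad 2\beta=2\log2-\mathbb E\log(1-x_0).
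$$

These are the first two formulae in (c).

### 6.2 Vallée's formula

For real $0<u\le v$, put $H(u,v)=v^{-2}\xi(u/v)$. This function is homogeneous of degree $-2$. The equation $\xi=\mathcal L\xi$, which holds everywhere on $(0,1]$ by Step 3, becomes

$$
H(a,b)=\sum_{k\ge1}\big[H(a,a+2^kb)+H(b,b+2^ka)\big]\qquad(0<a\le b).
$$

Let $n$ be an even integer, and let $a,b$ range over odd positive integers. Sum this equation over $a\le b<n$, giving weight $\frac12$ to the cases $a=b$:

$$
\frac{\xi(1)}2\sum_{a<n}\frac1{a^2}+\sum_{a<b<n}H(a,b)=\sum_{a,b<n}\ \sum_{k\ge1}H(a,a+2^kb).
$$

Every odd pair $u<v<n$ is uniquely of the form $(a,a+2^kb)$ with $a,b<n$ odd and $k\ge1$. So the terms on the right with $a+2^kb<n$ cancel the second sum on the left. By homogeneity, what remains is

$$
\frac{\xi(1)}2\sum_{a<n}\frac1{a^2}=\sum_{k\ge1}\frac1{n^2}\sum_{a,b<n}\Phi_k\Big(\frac an,\frac bn\Big), \tag{11}
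$$

where $\Phi_k(s,t)=H(s,s+2^kt)\,\mathbf 1_{\{s+2^kt>1\}}$.

As $n\to\infty$, the left side of (11) tends to $\pi^2\xi(1)/16$.

On the right, the points $(a/n,b/n)$ are the centres of squares of side $2/n$ that tile the unit square. So the $k$th term is one quarter of a midpoint Riemann sum for $\Phi_k$.

To pass to the limit, note that (6) gives $H(u,v)\le3(uv)^{-1/2}$ when $v>1$. Hence $\Phi_k(s,t)\le3(2^kst)^{-1/2}$. The centre of the square containing $(s,t)$ has coordinates at least $s/2$ and $t/2$. The step functions defining the Riemann sums are therefore bounded by $6(2^kst)^{-1/2}$, which is integrable in $(s,t)$ and summable in $k$. Each $\Phi_k$ is continuous off a line, so dominated convergence gives

$$
\frac{\pi^2\xi(1)}{16}=\frac14\sum_{k\ge1}\int_0^1\!\!\int_0^1\Phi_k(s,t)\,ds\,dt .
$$

Substitute $s=xv$ and $t=2^{-k}(1-x)v$, so that $ds\,dt=2^{-k}v\,dx\,dv$. The conditions $0<s,t\le1$ and $s+2^kt>1$ become $0<x<1$ and $1<v\le1/r_k(x)$. Thus

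$$
\frac{\pi^2\xi(1)}4=\sum_{k\ge1}2^{-k}\int_0^1\xi(x)\int_1^{1/r_k(x)}\frac{dv}v\,dx=\beta .
$$

This proves (c). ∎

### 6.3 Subtractions, halvings and exchanges

For $S$, $T$ and $E$, the definition of $\bar c$ gives respectively $\sum_k2^{-k}=1$, $\sum_kk2^{-k}=2$ and $\eta=\sum_k2^{-k}p_k$. It remains to prove the second formula for $\eta$.

Put $X=(1-x_0)/x_0$, so that $p_j=\mathbb P(X<2^j)$ for $j\ge0$. We have $x_1>1/2$ exactly when $2^{k_1-1}<X<2^{k_1+1}$. By stationarity,

$$
p_0=\mathbb P\big(x_1>\tfrac12\big)=\sum_{k\ge1}2^{-k}(p_{k+1}-p_{k-1})=(2\eta-p_1)-\frac{p_0+\eta}2 .
$$

Hence $\eta=p_0+\frac23p_1$. This proves (d) and completes the proof of the theorem. ∎
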